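\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\journal{}

\begin{document}

\begin{frontmatter}
\title{The De Giorgi--Nash theorem for backward stochastic partial differential equations}
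\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuity of bounded weak solutions to super-parabolic backward stochastic partial differential equations in divergence form. The leading coefficient is random and only measurable, and the nonhomogeneous term may grow quadratically. Suppose that the coefficient $\sigma$ of the second unknown is the sum of a measurable divergence-free field and a field with a square-Dini modulus of continuity. Then solutions have an interior modulus of continuity in space, uniformly in $(\omega,t)$, which is H\"older if the given modulus is. The square-Dini condition cannot be weakened. For general bounded measurable $\sigma$ the De Giorgi--Nash theorem is false: in each dimension $d\ge3$, a linear equation with deterministic, time-independent coefficients has a bounded solution which, almost surely, is discontinuous at every point of space at every time before the horizon.
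\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\cT=[0,T]$, let $W$ be a $d_0$-dimensional Wiener process on a complete probability space $(\Omega,\sF,\bP)$, and let $\{\sF_t\}_{t\in\cT}$ be its augmented natural filtration. All random coefficients below are predictable for this filtration.

We are interested in the backward stochastic partial differential equation (BSPDE)
\begin{equation}\label{main}
du=-\big[\dv(au_x+\sigma q)+f(t,x,u,u_x,q)\big]\,dt+q\cdot dW_t
\end{equation}
in $\cT\times\cD$, where $\cD\subset\R^d$ is open. The symmetric $d\times d$ matrix $a$ and the $d\times d_0$ matrix $\sigma$ are measurable in $(\omega,t,x)$. The equation is super-parabolic, that is, for some constants $\kappa,K>0$,
\begin{equation}\label{sp}
\kappa I+\sigma\sigma^*\le 2a\le KI .
\end{equation}
For deterministic data one has $q=0$. In that case bounded weak solutions are H\"older continuous by the theorem of De Giorgi and Nash \cite{DeG,Nash}, also when $f$ grows quadratically \cite{LSU}. This fact underlies the regularity theory of quasilinear parabolic equations. We ask whether it remains true for \eqref{main}.

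BSPDEs arise as adjoint equations of stochastic PDEs and as Hamilton--Jacobi--Bellman equations of control problems with random coefficients \cite{Peng}. Their Sobolev theory is well developed, see \cite{DM,DQT,DT}. For measurable coefficients, Qiu and Tang \cite{QT} proved global and local maximum principles by De Giorgi's iteration, and Du and Chen \cite{DC} constructed bounded weak solutions for $f$ quadratic in $(u_x,q)$. These two papers are the closest to the present one, and they stop at boundedness. Continuity has been derived from regularity of the coefficients, through Sobolev embeddings or through the Schauder estimates of Tang and Wei \cite{TW} and, recently, of Li, Tang and Ye \cite{LTY}. The case $\sigma=0$, $f=0$ is elementary, since $u$ is then the conditional expectation of the solution of a pathwise PDE. We know of no general continuity theorem for \eqref{main} with measurable $a$.

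For forward equations with measurable leading coefficients, H\"older continuity was proved by Hsu, Wang and Wang \cite{HWW} without transport noise, and by Agresti, Sauerbrey and Veraar \cite{ASV} for smooth transport noise. Dareiotis and Gerencs\'er \cite{DG} obtained a weak Harnack inequality and almost sure continuity at each fixed point.

We show that the answer for \eqref{main} is governed by $\dv\sigma$.
\begin{itemize}
\item[(i)] Suppose that $\sigma$ differs from a measurable divergence-free field by a field with modulus of continuity $\vp$ in $x$, where $\int_0^1\vp(r)^2\,dr/r<\infty$. Then bounded solutions are continuous in the interior, with a modulus in $x$ that does not depend on $(\omega,t)$. They are H\"older continuous in $x$ if $\vp$ is a power. No regularity of $a$ is needed, and $f$ may be quadratic in both $u_x$ and $q$ under a structure condition (Theorem \ref{thm:cont}).
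\item[(ii)] For every modulus $\vp$ for which the integral diverges, continuity fails for some $\sigma$ with that modulus, already for $a=\frac12I$ and $f=0$ (Theorem \ref{thm:dini}).
\item[(iii)] For measurable $\sigma$ and $d\ge3$, not even partial regularity survives. A bounded solution can be discontinuous at every $x$, at all times $t<T$, almost surely (Theorem \ref{thm:nowhere}).
\end{itemize}

The reason is the identity $\dv(\sigma q)=\tr(\sigma^*q_x)+(\dv\sigma)\cdot q$. In the probabilistic representation of $u(t,x)$, the last term gives $W$ a drift that depends on the starting point $x$. The resulting laws of $W$ can be almost singular to each other for nearby points, and a path-dependent terminal value can tell them apart.

The proof of (i) pairs the equation with two solutions of an adjoint equation and doubles the space variable. It uses Nash's moment and overlap estimates \cite{Nash} and Moser's logarithmic estimate \cite{Mos}. The quadratic terms are handled by the change of variables and the high powers that serve to prove uniqueness in \cite{BM,Kob,DC}. The threshold in (ii) has the same origin as Kakutani's dichotomy \cite{Kak} and the square-Dini condition for elliptic measure \cite{FJK}. The counting of exceptional times in (iii) resembles the study of Brownian fast points \cite{OT}.

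Section 2 fixes the notation. Section 3 proves (i), and Section 4 proves (ii) and (iii). Section 5 applies (i) to a stochastic Hamilton--Jacobi--Bellman equation. The estimates for the adjoint equation are proved in the appendix.

\section{Notations and preliminaries}

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and
$\cD_s=\{x\in\cD:\operatorname{dist}(x,\partial\cD)>s\}$. The divergence of a matrix is taken column by column. The space $\bL^p_{loc}$ consists of the predictable fields that lie in $L^p(\Omega\times\cT\times O)$ for each $O\Subset\cD$.

A \emph{modulus} is a continuous, nondecreasing, concave function $\vp$ on $[0,\infty)$ with $\vp(0)=0$. We put
\[
D(r)=\Big(\int_0^r\vp(s)^2\,\frac{ds}{s}\Big)^{1/2}
\]
and call $\vp$ \emph{square-Dini} if $D(1)<\infty$. Concavity gives, for $\lambda\ge1$,
\begin{equation}\label{mod}
\vp(\lambda r)\le\lambda\vp(r),\qquad D(\lambda r)\le\lambda D(r),\qquad \vp(r)\le\sqrt2\,D(r).
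\end{equation}

\begin{defn}
A pair $(u,q)$ is a \emph{weak solution} of \eqref{main} if $u,u_x,q\in\bL^2_{loc}$, $f(\cdot,u,u_x,q)\in\bL^1_{loc}$, the paths of $u$ are continuous in $L^2_{loc}(\cD)$, and \eqref{main} holds after testing with any $\eta\in C_0^\infty(\cD)$.
\end{defn}

No boundary or terminal condition is included, so the solutions built in \cite{DC} are weak solutions in this sense. We need the following chain rule. Subscripts of $H$ denote partial derivatives, and repeated indices are summed.

\begin{lem}\label{chain}
Let $v=(v^1,v^2)$ be a bounded adapted field with paths continuous in $L^2_{loc}$. Suppose that
\[
dv^j=(\dv G^j+g^j)\,dt+Q^j\cdot dW
\]
in the sense of distributions, with $v^j_x,G^j,Q^j\in\bL^2_{loc}$ and $g^j\in\bL^1_{loc}$. Then, in the same sense, for $H\in C^2(\R^2)$,
\[
dH(v)=\big[\dv(H_jG^j)-H_{jl}\,v^l_x\cdot G^j+H_jg^j+\tfrac12H_{jl}\,Q^j\cdot Q^l\big]dt+H_jQ^j\cdot dW .
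\]
\end{lem}

\begin{proof}
Mollify in $x$, apply It\^o's formula for fixed $x$, multiply by a test function and integrate by parts. This gives the formula for the mollified fields. On the support of the test function, the mollifications of $v$ converge boundedly in measure, those of $v_x,G^j,Q^j$ converge in $L^2$, and those of $g^j$ converge in $L^1$. Hence every term converges.
\end{proof}

\section{The continuity of solutions}

Fix constants $M,\Lambda>0$ and $\gamma\in(0,1]$, and a square-Dini modulus $\vp$. We make two assumptions, each for all $(\omega,t)$.

\medskip
(\textbf{H}1) $\sigma=\sigma^{\rm d}+\sigma^{\rm c}$, where $\dv\sigma^{\rm d}=0$ in $\cD$ in the sense of distributions and
\[
|\sigma^{\rm c}(t,x)-\sigma^{\rm c}(t,y)|\le\vp(|x-y|).
\]

(\textbf{H}2) For $|v|\le M$ we have $f(t,x,v,p,z)=f_0(t,x,z)+f_1(t,x,v,p,z)$, where $f_0(t,x,0)=0$ and
\begin{align*}
|f_0(t,x,z)-f_0(t,y,z')|&\le\Lambda(1+|z|+|z'|)|z-z'|+\vp(|x-y|)|z|^2,\\
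|f_1(t,x,v,p,z)|&\le\Lambda\big(1+|p|^2+|p||z|+|z|^{2-\gamma}\big).
\end{align*}

Thus regularity is required only of the part of $f$ that is purely quadratic in $q$. In this section, constants are called structural if they depend only on $d,d_0,\kappa,K,M,\Lambda,\gamma$ and $\vp$. The letters $C$ and $c$ denote positive structural constants.

\begin{thm}\label{thm:cont}
Assume \eqref{sp}, (\textbf{H}1) and (\textbf{H}2), and let $(u,q)$ be a weak solution of \eqref{main} with $|u|\le M$. Then $u$ has a version that is almost surely continuous on $[0,T)\times\cD$. There is a structural $\alpha>0$ such that, for each $s>0$, almost surely,
\begin{equation}\label{est}
|u(t,x)-u(t,y)|\le C_s\big(|x-y|+D(|x-y|^{1/4})\big)^{\alpha}
\end{equation}
for all $t\le T-s$ and $x,y\in\cD_s$. Here $C_s$ depends only on $s$ and the structural constants. In particular, $u$ is H\"older continuous in $x$ if $\vp(r)\le\Lambda r^\gamma$.
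\end{thm}

\begin{rem}
If $\dv\sigma=0$ and $f_0$ does not depend on $x$, one can take $\vp=0$. The H\"older estimate then holds without any continuity of the coefficients in $(\omega,t,x)$. It also holds if $\cD$ is bounded and $\dv\sigma$ is bounded in $L^p(\cD)$ for some $p>d$, uniformly in $(\omega,t)$. In that case take for $\sigma^{\rm c}$ the gradient of the Newtonian potential of $\one_\cD\dv\sigma$.
\end{rem}

\subsection{The adjoint equation}

Let $0<\eps\le r$ and $\ell\ge4r$. Put $B=B_\ell$ and $\mathcal I=[\eps^2,2r^2]$. Fix a cut-off $\chi=\chi_0^2$ with $\chi_0\in C_0^\infty(B)$, $0\le\chi_0\le1$, $\chi_0=1$ on $B_{\ell/2}$ and $|(\chi_0)_x|\le4/\ell$. Suppose that on $\mathcal I\times B$
\begin{equation}\label{sp2}
\tfrac\kappa2I+\bar\sigma\bar\sigma^*\le2a\le KI,\qquad \dv\bar\sigma=0 .
\end{equation}
For $|y|\le r$ consider the forward equation
\begin{equation}\label{adj}
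\begin{gathered}
d\rho=\dv(a\rho_x)\,dt-\bar\sigma^*\rho_x\cdot dW,\\
\rho|_{\partial B}=0,\qquad \rho(\eps^2)=|B_\eps|^{-1}\one_{B_\eps(y)} .
\end{gathered}
\end{equation}
By \cite{KR} it has a unique solution in $L^2(\Omega;C(\mathcal I;L^2(B)))\cap L^2(\Omega\times\mathcal I;H^1_0(B))$. We set $|\rho_x|^2/\rho=0$ where $\rho=0$. Note that $\rho_x=0$ almost everywhere on that set.

\begin{prop}\label{prop}
There are positive constants $n_0,\eta_0,C$, depending only on $d,d_0,\kappa,K$, and constants $C_k$, depending also on $k$, such that the following hold when $\ell\ge n_0r$.

(a) The field $\rho$ is bounded and nonnegative, and $\int\rho(t)\,dx\le1$ almost surely.

(b) $\E\int(1+|x-y|^2/t)^k\rho(t,x)\,dx\le C_k$ for $t\in\mathcal I$ and $k\ge1$.

(c) For every modulus $\vp$,
\[
\E\int_{\mathcal I}\!\int|\chi_x||\rho_x|\le\frac{Cr}{\ell},\qquad
\E\int_{\mathcal I}\!\int\chi\,\vp(|x-y|)^2\frac{|\rho_x|^2}{\rho}\le C\,D(2r)^2 .
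\]

(d) Let $\rho_1,\rho_2$ be two such solutions, with possibly different $\bar\sigma$ and $y$. Then there is a deterministic $t_1\in[r^2,2r^2]$ such that
\[
\E\Big(\int\chi\min(\rho_1,\rho_2)(t_1,x)\,dx\Big)^2\ge\eta_0 .
\]
\end{prop}

The constants do not depend on $\eps$. The proof is given in Section \ref{app}.

\subsection{Change of variables}

The next lemma produces a one-sided estimate for the source term at two different points.

\begin{lem}\label{cov}
Let $(u,q)$ be as in Theorem \ref{thm:cont}. There is a smooth function $\phi$ on $[-M,M]$, with $\phi(0)=0$ and $\frac12\le\phi'\le1$, such that $(\wt u,\wt q)=(\phi(u),\phi'(u)q)$ solves \eqref{main} with $f$ replaced by a field $F(t,x)$ that has the following properties. First, $|F|\le C(1+|\wt u_x|^2+|\wt q|^2)$. Second, wherever $w=\wt u(t,x)-\wt u(t,y)>0$,
\begin{equation}\label{two}
w\,\big(F(t,x)-F(t,y)\big)\le C\,(\Xi+G),
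\end{equation}
where, with $t$ omitted,
\begin{align*}
\Xi&=|\wt u_x(x)|^2+|\wt u_x(y)|^2+|\wt q(x)-\wt q(y)|^2,\\
G&=1+|\wt q(x)|^{2-\gamma}+|\wt q(y)|^{2-\gamma}+\vp(|x-y|)\,|\wt q(x)|^2 .
\end{align*}
\end{lem}

\begin{proof}
Let $\beta=16\Lambda+2$ and $m(v)=2-e^{-\beta(v+M)}$, so that $1\le m\le2$ on $[-M,M]$. Define $\phi$ by $\phi'=1/m$ and $\phi(0)=0$. Lemma \ref{chain} gives
\[
F=\phi'(u)f-\tfrac12\phi''(u)\big(2au_x\cdot u_x+2u_x\cdot\sigma q+|q|^2\big).
\]
We have $q=m\wt q$ and $-\phi''m^2=m'=\beta(2-m)$. Hence $F=F_0(x,u,\wt q)+F_1$, where
\begin{gather*}
F_0(x,v,z)=\frac{f_0(t,x,m(v)z)}{m(v)}+\frac\beta2\big(2-m(v)\big)|z|^2,\\
|F_1|\le C\big(1+|\wt u_x|^2+|\wt u_x||\wt q|+|\wt q|^{2-\gamma}\big).
\end{gather*}
This proves the bound on $|F|$.

Put $v=u(x)$, $v'=u(y)$, $z=\wt q(x)$ and $z'=\wt q(y)$, and suppose $w>0$. Then $cw\le m(v)-m(v')\le1$. By (\textbf{H}2),
\begin{align*}
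F_0(x,v,z)-F_0(x,v',z)
&\le\big(m(v)-m(v')\big)\big[(8\Lambda-\tfrac\beta2)|z|^2+3\Lambda|z|\big]\\
&\le-cw|z|^2+3\Lambda|z| .
\end{align*}
Since $|z'|\le|z|+\Xi^{1/2}$, both $F_0(x,v',z)-F_0(y,v',z')$ and $F_1(x)-F_1(y)$ are at most $C(|z|\,\Xi^{1/2}+\Xi+G)$. Therefore
\[
w\big(F(x)-F(y)\big)\le-cw^2|z|^2+Cw|z|\,\Xi^{1/2}+Cw(\Xi+G).
\]
Young's inequality and $w\le2M$ give \eqref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

It suffices to prove the theorem for $\wt u$. We drop the tildes and put $J=|u_x|^2+|q|^2$. For $r,s>0$, let $N(r,s)\le2M$ be the least constant such that, almost surely,
\[
|u(t,x)-u(t,y)|\le N(r,s)
\]
for all $t\le T-s$ and all Lebesgue points $x,y\in\cD_s$ of $u(t,\cdot)$ with $|x-y|<r$. Put
\[
e_r=r^{\gamma/2}+D(2\sqrt r).
\]
We shall find structural constants $n\ge3$, $R\ge4$, $\eta\in(0,1)$ and $r_0>0$ such that
\begin{equation}\label{decay}
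N(r,s+\sqrt r)^n\le(1-\eta)\,N(Rr,s)^n+Ce_r\qquad(r\le r_0,\ s>0).
\end{equation}

\emph{Step 1. Duality.}
Let $\ell=\sqrt r$. Fix $x_1,x_2\in\cD_{s+\ell}$ with $|x_1-x_2|<r$, a time $t_0\le T-s-\ell$, a radius $\eps\le r$, and an event $\Omega_0\in\sF_{t_0}$ of positive probability. In Steps 1--4 we work under $\bP(\cdot\,|\,\Omega_0)$, for which $W$ is still a Wiener process after $t_0$. Translate space and time so that $x_1=0$ and $t_0$ becomes $\eps^2$. For small $r_0$ we have $\ell\ge n_0r$, and the cylinder $\mathcal I\times B$ lies in the region that defines $N(\cdot,s)$.

For $j=1,2$ put $\sigma_j=\sigma^{\rm d}+\sigma^{\rm c}(t,x_j)$. This field is divergence-free, and in $B$
\[
|\sigma-\sigma_j|\le\vp(|x-x_j|)\le\vp(2\ell).
\]
So $\sigma_j$ satisfies \eqref{sp2} if $r_0$ is small. Let $\rho_j$ solve \eqref{adj} with $\bar\sigma=\sigma_j$ and $y=x_j$, and define
\[
\nu_j(dx)=\chi\rho_j\,dx,\qquad
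\Gamma_j=(2a-\sigma_j\sigma_j^*)u_x\cdot u_x,\qquad
\zeta_j=q+\sigma_j^*u_x .
\]
The measures $\nu_j$ have mass at most one. Since $\Gamma_j\ge\frac\kappa2|u_x|^2$,
\begin{equation}\label{coer}
\Gamma_j+|\zeta_j|^2\ge cJ,\qquad
\Gamma_1(x)+\Gamma_2(y)+|\zeta_1(x)-\zeta_2(y)|^2\ge c\,\Xi .
\end{equation}

For $h\in C^2(\R)$, apply Lemma \ref{chain} to $h(u)\rho_j$ and test with $\chi$. The two terms containing $au_x\cdot(\rho_j)_x$ cancel. In the stochastic integral we use $\int\sigma_j^*(\chi h(u)\rho_j)_x\,dx=0$. The result is
\begin{equation}\label{dual}
\begin{split}
d\int h(u)\,d\nu_j={}&\int\big[\tfrac12h''(\Gamma_j+|\zeta_j|^2)-h'F\big]\,d\nu_j\,dt\\
&+\int\big[hR^0_j+h'R^1_j+h''R^2_j\big]\,dx\,dt\\
&+\Big(\int h'\zeta_j\,d\nu_j+\int h\rho_j\sigma_j^*\chi_x\,dx\Big)\cdot dW,
\end{split}
\end{equation}
where
\begin{align*}
R^0_j&=-a(\rho_j)_x\cdot\chi_x,\\
R^1_j&=\rho_j\chi_x\cdot(au_x+\sigma q)+\chi(\rho_j)_x\cdot(\sigma-\sigma_j)q,\\
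R^2_j&=\chi\rho_j\,u_x\cdot(\sigma-\sigma_j)q .
\end{align*}
The stochastic integral is a square-integrable martingale, because $\rho_j$ is bounded.

\emph{Step 2. The energy.}
Let $\cE_j=\E\int_{\mathcal I}\int J\,d\nu_j\,dt$, which is finite for the same reason. We have $|\chi_x|\le8\sqrt\chi/\ell$. Proposition \ref{prop}(c), the Cauchy--Schwarz inequality and \eqref{mod} give
\begin{equation}\label{rem}
\begin{split}
\E\int_{\mathcal I}\!\int\big(|R^0_j|+|R^1_j|+|R^2_j|\big)
&\le C\Big[\frac r\ell+\Big(\frac r\ell+D(2r)\Big)\cE_j^{1/2}+\vp(2\ell)\cE_j\Big]\\
&\le Ce_r(1+\cE_j).
\end{split}
\end{equation}
Take $h(v)=e^{\lambda v}$ with $\lambda$ large and structural. By \eqref{coer} and the bound on $|F|$, the first integrand in \eqref{dual} is at least $cJ-C$. Taking expectations, we get $c\,\cE_j\le C+Ce_r(1+\cE_j)$. Since $e_r\to0$ as $r\to0$, for small $r_0$ we conclude that
\begin{equation}\label{energy}
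\cE_1+\cE_2\le C .
\end{equation}

\emph{Step 3. Doubling the space variable.}
For $H\in C^2(\R^2)$, evaluated at $(u(t,x),u(t,y))$, put
\begin{align*}
\Theta_t={}&\iint H\,\nu_1(dx)\,\nu_2(dy),\\
\mathcal MH={}&\tfrac12H_{11}(\Gamma_1+|\zeta_1|^2)(x)+\tfrac12H_{22}(\Gamma_2+|\zeta_2|^2)(y)\\
&+H_{12}\,\zeta_1(x)\cdot\zeta_2(y)-H_1F(x)-H_2F(y).
\end{align*}
We claim that, for $t_1\in\mathcal I$,
\begin{equation}\label{double}
\Big|\E\Theta_{t_1}-\E\Theta_{\eps^2}-\E\int_{\eps^2}^{t_1}\!\!\iint\mathcal MH\,d\nu_1d\nu_2\,dt\Big|\le C\|H\|\,e_r ,
\end{equation}
where $\|H\|$ is the norm in $C^2([-M,M]^2)$.

If $H(v,v')=h_1(v)h_2(v')$, then $\Theta$ is the product of two processes of the form \eqref{dual}. By It\^o's product rule, its drift is $\iint\mathcal MH\,d\nu_1d\nu_2$ plus the three terms
\begin{gather*}
\iint\big(HR^0_1+H_1R^1_1+H_{11}R^2_1\big)\,dx\,\nu_2(dy),\\
\iint H_2\,(\rho_1\sigma_1^*\chi_x)(x)\cdot\zeta_2(y)\,dx\,\nu_2(dy),\\
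\iint H\,(\rho_1\sigma_1^*\chi_x)(x)\cdot(\rho_2\sigma_2^*\chi_x)(y)\,dx\,dy,
\end{gather*}
and the first two with the roles of the variables exchanged. By linearity the same formula holds for every polynomial $H$. By \eqref{rem} and \eqref{energy}, terms of the first kind contribute at most $C\|H\|e_r$. The others contribute at most
\[
C\|H\|\Big(\frac r\ell\,(\cE_1+\cE_2)^{1/2}+\frac{r^2}{\ell^2}\Big)\le C\|H\|e_r .
\]
Polynomials are dense in $C^2([-M,M]^2)$, so \eqref{double} follows.

Now let $H(v,v')=(v-v')_+^n$, and write $w=u(x)-u(y)$. By \eqref{coer} and \eqref{two},
\[
\mathcal MH\ge n\,w_+^{n-2}\big[\tfrac c2(n-1)\,\Xi-C(\Xi+G)\big].
\]
Fix $n\ge3$ so large that the coefficient of $\Xi$ is nonnegative. Then $\mathcal MH\ge-CG$. By H\"older's inequality and \eqref{energy},
\[
\E\int_{\mathcal I}\iint G\,d\nu_1d\nu_2\,dt\le C\big(r^2+r^\gamma+\vp(2\ell)\big)\le Ce_r .
\]
Thus
\begin{equation}\label{sub}
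\E\Theta_{\eps^2}\le\E\Theta_{t_1}+Ce_r .
\end{equation}

\emph{Step 4. Decay of the oscillation.}
Take $t_1$ from Proposition \ref{prop}(d), and write $N=N(Rr,s)$. At time $t_1$, for almost all $x,y\in B$, we have $|w|\le N$ if $|x-y|<Rr$. Otherwise $|w|\le2N|x-y|/(Rr)$, by chaining through Lebesgue points of the convex set $B$. Hence
\[
\Theta_{t_1}\le N^n\,(\nu_1\otimes\nu_2)\{w>0\}+N^n\iint\Big(\frac{2|x-y|}{Rr}\Big)^n d\nu_1d\nu_2 .
\]
By Proposition \ref{prop}(b), the last integral has expectation at most $CR^{-n}$, with $C$ independent of $R$.

Let $\nu=\chi\min(\rho_1,\rho_2)\,dx$. Then $\nu_1\otimes\nu_2\ge\nu\otimes\nu$. Since $w$ is antisymmetric, $(\nu\otimes\nu)\{w\le0\}\ge\frac12\nu(B)^2$. So
\[
(\nu_1\otimes\nu_2)\{w>0\}\le1-\tfrac12\nu(B)^2 .
\]
Put $\eta=\eta_0/4$ and choose $R\ge4$ with $CR^{-n}\le\eta$. Then \eqref{sub} gives
\[
\E\Theta_{\eps^2}\le(1-\eta)N^n+Ce_r .
\]

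The variable $\Theta_{\eps^2}$ is the average of $(u(t_0,x)-u(t_0,y))_+^n$ over $B_\eps(x_1)\times B_\eps(x_2)$. It is $\sF_{t_0}$-measurable and $\Omega_0$ was arbitrary, so the bound holds for it almost surely under $\bP$. The average is continuous in $(t_0,x_1,x_2)$. Therefore, off one null set, the bound holds for all admissible $(t_0,x_1,x_2)$ and all rational $\eps\le r$. Letting $\eps\to0$ at Lebesgue points proves \eqref{decay}.

\emph{Step 5. Iteration.}
Let $r\le r_0^2$, and let $k$ be the largest integer with $R^kr\le\sqrt r$. Since $R\ge4$, we have $\sum_{j<k}\sqrt{R^jr}\le r^{1/4}$. Applying \eqref{decay} $k$ times gives
\[
N(r,s+r^{1/4})^n\le(1-\eta)^k(2M)^n+C\eta^{-1}e_{\sqrt r}.
\]
The factor $(1-\eta)^k$ is at most $C$ times a positive power of $r$. Together with \eqref{mod}, this proves \eqref{est} at Lebesgue points for small $|x-y|$. For the remaining pairs, \eqref{est} follows from $|u|\le M$.

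Thus, almost surely, the functions $u(t,\cdot)$, $t\le T-s$, have continuous representatives on $\cD_s$ with a common modulus. They depend continuously on $t$ in $L^2_{loc}$, hence also locally uniformly. This gives joint continuity. \qed

\section{The discontinuity of solutions}

In this section $\cD=\R^d$ and $d_0=1$. We consider the linear equation
\begin{equation}\label{lin}
du=-\big[\tfrac12\Delta u+\dv(\sigma q)\big]dt+q\,dW,\qquad u(T,x)=\xi\,e^{-|x|^2},
\end{equation}
where $\xi$ is a bounded $\sF_T$-measurable random variable and $\sigma$ is a deterministic vector field with $|\sigma|\le c_0:=9/10$. Condition \eqref{sp} holds with $\kappa=1-c_0^2$.

By the $L^2$-theory (see \cite{DM,DT}), \eqref{lin} has a unique solution with
\[
\|u\|_*^2:=\E\sup_{t\in\cT}\|u(t)\|_{L^2(\R^d)}^2<\infty,\qquad u_x,q\in L^2(\Omega\times\cT\times\R^d).
\]
We denote it by $(u[\sigma,\xi],q[\sigma,\xi])$. The energy estimate, applied to one solution and to the difference of two, gives
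\begin{equation}\label{stab}
\begin{gathered}
\|u[\sigma,\xi]\|_*\le C\|\xi\|_{L^2(\Omega)},\\
\|u[\sigma,\xi]-u[\sigma',\xi]\|_*\le C\big\|(\sigma-\sigma')\,q[\sigma',\xi]\big\|_{L^2(\Omega\times\cT\times\R^d)},
\end{gathered}
\end{equation}
with $C$ depending only on $d$ and $T$. For $\xi=1$ we have $q=0$, and $u$ is the solution $\bar u$ of the backward heat equation with terminal value $e^{-|x|^2}$. The function $\bar u$ is smooth, does not depend on $\sigma$, and satisfies $0<\bar u\le1$.

\begin{thm}\label{thm:nowhere}
Let $d\ge3$. There are a time-independent Borel field $\sigma$ with $|\sigma|\le c_0$ and a random variable $\xi$ with $|\xi|\le1$ such that $u=u[\sigma,\xi]$ has the following property. Almost surely, for every $t\in[0,T)$ and every $x\in\R^d$,
\[
\operatorname*{ess\,lim\,sup}_{y\to x}u(t,y)=\bar u(t,x),\qquad
\operatorname*{ess\,lim\,inf}_{y\to x}u(t,y)=-\bar u(t,x).
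\]
\end{thm}

\begin{thm}\label{thm:dini}
Let $d\ge1$ and $t_0\in[0,T)$, and let $\vp$ be a modulus that is not square-Dini. There are a continuous field $\sigma(t,x)$, with $|\sigma|\le\frac12$ and $|\sigma(t,x)-\sigma(t,y)|\le\vp(|x-y|)$, and a random variable $\xi$ with $|\xi|\le1$, such that $u=u[\sigma,\xi]$ satisfies almost surely
\[
\operatorname*{ess\,lim\,sup}_{y\to0}u(t_0,y)=\bar u(t_0,0),\qquad
\operatorname*{ess\,lim\,inf}_{y\to0}u(t_0,y)=-\bar u(t_0,0).
\]
\end{thm}

\subsection{Representation and superposition}

Call $\sigma$ \emph{smooth} if each of its $x$-derivatives is bounded on $\cT\times\R^d$. On an auxiliary space with probability $\widehat\bP$, let $\beta$ and $\beta^0$ be independent Brownian motions in $\R^d$ and $\R$. Given $(t,x)$, put $X_s=x+\beta_s-\beta_t$ for $s\ge t$. Define a path $w$ by $w_s=W_s$ for $s\le t$ and
\begin{equation}\label{w}
dw_s=\sigma(s,X_s)\cdot d\beta_s+\sqrt{1-|\sigma(s,X_s)|^2}\,d\beta^0_s+\dv\sigma(s,X_s)\,ds
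\end{equation}
for $s\ge t$. By L\'evy's theorem, the martingale part of \eqref{w} is a standard Brownian motion.

\begin{lem}\label{repr}
Let $\sigma$ be smooth, and let $\Phi$ be a bounded Borel function on $C(\cT)$. For each $t$, almost everywhere in $(\omega,x)$,
\[
u[\sigma,\Phi(W)](t,x)=\widehat\E\big[\Phi(w)\,e^{-|X_T|^2}\big].
\]
\end{lem}

\begin{proof}
First let $\Phi(w)=\exp(i\int_0^Th\,dw)$ with a real step function $h$. Let $V$ solve
\[
V_t+\tfrac12\Delta V+ih\dv(\sigma V)-\tfrac12h^2V=0,\qquad V(T,x)=e^{-|x|^2}.
\]
This is the heat equation with smooth lower order terms, so $V$ is Lipschitz in $t$ with values in every $H^m(\R^d)$. By It\^o's formula, $u=\exp(i\int_0^th\,dW)V$ and $q=ihu$ solve \eqref{lin}. Again by It\^o's formula, $\exp(i\int_0^sh\,dw)V(s,X_s)$, $s\ge t$, is a bounded $\widehat\bP$-martingale. This proves the identity for such $\Phi$.

These functions form a multiplicative class, closed under conjugation, that generates the Borel sets. By \eqref{stab}, the identity is preserved under bounded pointwise limits of $\Phi$. The monotone class theorem completes the proof.
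\end{proof}

In particular, $\xi\ge0$ implies $u[\sigma,\xi]\ge0$. By mollification and \eqref{stab} this extends to every measurable $\sigma$. Hence $|u[\sigma,\xi]|\le\bar u$ whenever $|\xi|\le1$.

\begin{lem}\label{glue}
Fix $\sigma$. Let $A_k\in\sF_T$, let $O_k$ be balls, and let $\cT_k\subset\cT$ be closed intervals or points. Put $A_k'=\bigcup_{j>k}A_j$ and
\[
\langle v\rangle_k=\sup_{t\in\cT_k}\frac1{|O_k|}\int_{O_k}|v(t,x)|\,dx .
\]
Suppose that
\[
\sum_k\Big(\E\big\langle u[\sigma,\one_{A_k^c}]\big\rangle_k+\big(\bP(A_k')/|O_k|\big)^{1/2}\Big)<\infty .
\]
Then $\xi=\sum_k(-1)^k\one_{A_k\setminus A_k'}$ satisfies $|\xi|\le1$, and almost surely
\[
\big\langle u[\sigma,\xi]-(-1)^k\bar u\big\rangle_k\to0 .
\]
\end{lem}

\begin{proof}
The sets $A_k\setminus A_k'$ are disjoint, and $|\xi-(-1)^k|\le2\one_{A_k^c}+2\one_{A_k'}$. By linearity and positivity,
\[
\big|u[\sigma,\xi]-(-1)^k\bar u\big|\le2u[\sigma,\one_{A_k^c}]+2u[\sigma,\one_{A_k'}].
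\]
Since $\E\langle v\rangle_k\le|O_k|^{-1/2}\|v\|_*$, the hypothesis and \eqref{stab} show that the quantities in the conclusion have summable expectations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nowhere}}

The key is an event that is unlikely under $\bP$ but likely from all points of a small ball, whatever the starting time.

\begin{lem}\label{seed}
Let $d\ge3$, $x_*\in\R^d$ and $0<\eps<T\wedge1$. Let $\sigma'$ be smooth and time-independent, with $|\sigma'|\le c_0$. There are a field $\sigma''$ with the same properties, equal to $\sigma'$ outside $B_\eps(x_*)$, an event $A$ with $\bP(A)\le\eps$, and a radius $\theta\le\eps$, such that almost surely
\[
u[\sigma'',\one_{A^c}](t,\cdot)\le\eps\quad\text{a.e. in }B_\theta(x_*),\ \text{for all }t\le T-\eps .
\]
\end{lem}

\begin{proof}
Take $x_*=0$. Let $\mathcal G$ be a standard Gaussian vector in $\R^d$. Gaussian integration by parts gives $(d-1)\E|\mathcal G|^{-1}=\E|\mathcal G|$. For $d\ge3$ this is at least $\sqrt{8/\pi}$. So
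\[
\mu:=c_0(d-1)\,\E|\mathcal G|^{-1}>\sqrt2 .
\]
Fix $\mu'\in(\sqrt2,\mu)$. Fix $\delta<\eps/2$ such that a Brownian motion started in $B_{\eps/4}$ stays in $B_{\eps/2}$ for a time $2\delta$ with probability at least $1-\eps/3$. Let $\zeta\in C_0^\infty(B_\eps)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_{\eps/2}$. For $\theta<\min(\eps/4,\sqrt\delta)$ put
\[
\sigma''=(1-\zeta)\sigma'+\zeta\,\frac{c_0x}{\sqrt{|x|^2+\theta^2}},\qquad L=\log\frac{\delta}{\theta^2}.
\]
Then $\dv\sigma''\ge c_0(d-1)/(|x|+\theta)$ in $B_{\eps/2}$.

For the grid times $t_i=i\theta^2\le T-\delta$ define
\[
S_i(w)=\int_{\theta^2}^{\delta}s^{-1/2}\,dw_{t_i+s},\qquad A=\bigcup_i\{S_i(W)\ge\mu'L\}.
\]
Integration by parts makes $S_i$ a continuous functional on $C(\cT)$. Each $S_i(W)$ is centred Gaussian with variance $L$. Since $\mu'^2>2$,
\[
\bP(A)\le(1+T\theta^{-2})\,(\theta^2/\delta)^{\mu'^2/2}\to0\qquad(\theta\to0).
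\]

Now let $t\le T-\eps$ and $|x|\le\theta$, and let $t_i$ be the first grid time with $t_i\ge t$. By Lemma \ref{repr}, $u[\sigma'',\one_{A^c}](t,x)\le\widehat\bP(S_i(w)<\mu'L)$. By \eqref{w},
\[
S_i(w)=Z+\int_{\theta^2}^\delta s^{-1/2}\dv\sigma''(X_{t_i+s})\,ds,
\]
where $Z$ is centred Gaussian with variance $L$.

We have $\widehat\E|X_{t_i}|^2\le(1+d)\theta^2$. So there is $n=n(d,\eps)$ such that, with probability at least $1-2\eps/3$, both $|X_{t_i}|\le(n-1)\theta$ and $X$ stays in $B_{\eps/2}$ until time $t_i+\delta$. On this event the last integral is at least
\[
Y=c_0(d-1)\int_{\theta^2}^\delta\frac{s^{-1/2}\,ds}{|X_{t_i+s}-X_{t_i}|+n\theta}.
\]
The substitution $s=\theta^2e^v$ shows that $Y$ has the law of
\[
c_0(d-1)\int_0^L\frac{dv}{|U_v|+ne^{-v/2}},
\]
where $U$ is a stationary Ornstein--Uhlenbeck process with the marginal law of $\mathcal G$. By the ergodic theorem, this integral divided by $L$ tends to $\mu$ as $L\to\infty$. Also $Z/L\to0$ in probability. The laws of $Y$ and $Z$ do not depend on $(t,x)$.

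Hence, for small $\theta$, we have $\widehat\bP(S_i(w)<\mu'L)\le\eps$ for all such $(t,x)$. The resulting bound on $u$ holds for all $t\le T-\eps$ at once, by continuity in $L^2$.
\end{proof}

Choose points $x_k$ so that every nonempty open set contains $x_k$ for infinitely many even and infinitely many odd $k$. Start from $\sigma^0=0$ and some $\eps_1<T\wedge1$. Given $\sigma^{k-1}$ and $\eps_k$, apply Lemma \ref{seed} at $x_k$. This gives $\sigma^k$, $A_k$ and a ball $O_k=B_{\theta_k}(x_k)$. Put $\cT_k=[0,T-\eps_k]$. Then choose $\eps_{k+1}\le\eps_k/2$ so small that $2\eps_{k+1}\le4^{-k}|O_k|$ and
\[
\E\int_0^T\!\!\int_E\big|q[\sigma^k,\one_{A_k^c}]\big|^2\le4^{-k}|O_k|\quad\text{whenever }|E|\le2|B_{\eps_{k+1}}| .
\]

The fields $\sigma^k$ converge almost everywhere to a field $\sigma$ with $|\sigma|\le c_0$, and the set $\{\sigma\ne\sigma^k\}$ has measure at most $2|B_{\eps_{k+1}}|$. By \eqref{stab},
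\[
\E\big\langle u[\sigma,\one_{A_k^c}]\big\rangle_k\le\eps_k+C2^{-k}.
\]
Moreover $\bP(A_k')\le2\eps_{k+1}\le4^{-k}|O_k|$. So Lemma \ref{glue} applies and provides $\xi$.

Fix $\omega$ outside the null set of that lemma, and fix $t<T$ and $x\in\R^d$. Along even indices with $x_k\to x$, the averages of $u(t,\cdot)$ over $O_k$ tend to $\bar u(t,x)$. Along odd indices with $x_k\to x$ they tend to $-\bar u(t,x)$. Since $|u|\le\bar u$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:dini}}

Put $\vp_0=\frac12\min(\vp,1)$, which is again a modulus that is not square-Dini. Let $\sigma(t,\cdot)=0$ for $t\le t_0$, and for $s>0$ let
\[
\sigma(t_0+s,x)=\vp_0(\sqrt s)\,\frac{x}{\sqrt{s+|x|^2}},\qquad h(s)=\frac{\vp_0(\sqrt s)}{\sqrt s}.
\]
The field $\sigma$ is continuous. By concavity of $\vp_0$,
\[
|\sigma(t_0+s,x)-\sigma(t_0+s,y)|\le\vp_0(\sqrt s)\min\Big(2,\frac{|x-y|}{\sqrt s}\Big)\le\vp(|x-y|).
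\]
A direct computation gives $\dv\sigma(t_0+s,x)\ge h(s)(1+|x|^2/s)^{-3/2}$.

For small $\theta$ put
\[
L=\int_{\theta^2}^{T-t_0}h^2\,ds,\qquad S(w)=\int_{\theta^2}^{T-t_0}h(s)\,dw_{t_0+s},\qquad A_\theta=\{S(W)\ge L^{2/3}\}.
\]
The function $h$ is monotone, so $S$ is defined on all of $C(\cT)$. As $\theta\to0$ we have $L\to\infty$, because $\vp_0$ is not square-Dini. Thus $\bP(A_\theta)\le L^{-1/3}\to0$.

Let $\theta'\le\theta$, and apply Lemma \ref{repr} to the smooth field $\sigma\one_{\{t\ge t_0+\theta'^2\}}$, starting from $(t_0,x)$ with $|x|\le\theta$. By \eqref{w} and Jensen's inequality,
\[
S(w)\ge Z+LY^{-3/2},\qquad Y=\frac1L\int_{\theta^2}^{T-t_0}h(s)^2\Big(1+\frac{|X_{t_0+s}|^2}{s}\Big)ds .
\]
Here $Z$ is centred Gaussian with variance $L$, and $\widehat\E Y\le d+2$. Chebyshev's inequality gives
\[
\widehat\bP\big(S(w)<L^{2/3}\big)\le\widehat\bP\big(Z<-L^{2/3}\big)+\widehat\bP\big(Y^{3/2}>\tfrac12L^{1/3}\big)\le CL^{-2/9}.
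\]
Letting $\theta'\to0$ and using \eqref{stab}, we obtain $u[\sigma,\one_{A_\theta^c}](t_0,\cdot)\le CL^{-2/9}$ in $B_\theta$.

Now choose $\theta_k\downarrow0$ recursively, so fast that Lemma \ref{glue} applies with $A_k=A_{\theta_k}$, $O_k=B_{\theta_k}$ and $\cT_k=\{t_0\}$. The averages of $u(t_0,\cdot)$ over $B_{\theta_k}$ then approach $(-1)^k\bar u(t_0,0)$. Since $|u|\le\bar u$, the theorem follows. \qed

\begin{rem}
Theorem \ref{thm:nowhere} has no analogue for $d=1$, where $u(t,\cdot)\in H^1(\R)$ is continuous for almost every $(\omega,t)$. We do not decide whether it has one for $d=2$. Theorem \ref{thm:dini} shows that the square-Dini condition is optimal among conditions on the modulus. It does not say that (\textbf{H}1) is necessary for each individual $\sigma$.
\end{rem}

\section{Application to non-Markovian stochastic control problems}

Let the state of a control system satisfy
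\[
dX=b(t,X,\upsilon_t)\,dt+\sigma(t,X)\,dW+\pi(t,X)\,dW',
\]
where $W'$ is a Wiener process independent of $W$, and the control $\upsilon$ takes values in a compact set $V$. Let the cost be given by a backward stochastic differential equation with generator $g(t,x,v,Z,\upsilon)$. Dynamic programming leads formally to the equation (see \cite{Peng} and \cite[Section 5]{DC})
\begin{equation}\label{hjb}
\begin{split}
-du={}&\Big[\tr(au_{xx})+\tr(\sigma^*q_x)\\
&+\inf_{\upsilon\in V}\big\{g\big(t,x,u,(\sigma^*u_x+q,\pi^*u_x),\upsilon\big)+b\cdot u_x\big\}\Big]dt-q\cdot dW,
\end{split}
\end{equation}
where $a=\frac12(\sigma\sigma^*+\pi\pi^*)$. We assume the following, uniformly in $(\omega,t,\upsilon)$.

\medskip
(A1) The fields $\sigma$ and $\pi$ are bounded and Lipschitz in $x$, and $\pi\pi^*\ge\kappa I$. The drift $b$ is bounded, measurable, and continuous in $\upsilon$.

(A2) $g=g_0(t,x,Z,\upsilon)+g_1(t,x,v,Z,\upsilon)$, both terms being continuous in $(v,Z,\upsilon)$. The function $g_0$ satisfies the conditions on $f_0$ in (\textbf{H}2) with $\vp(r)=\Lambda r^\gamma$, and $|g_1|\le\Lambda(1+|Z|^{2-\gamma})$.

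\begin{cor}
Under (A1) and (A2), every bounded weak solution of \eqref{hjb} is continuous on $[0,T)\times\cD$ and locally H\"older continuous in $x$, uniformly in $\omega$ and locally uniformly in $t<T$.
\end{cor}

\begin{proof}
Equation \eqref{hjb} has the form \eqref{main} with
\[
f=\inf_{\upsilon\in V}\big\{g\big(t,x,v,(\sigma^*p+z,\pi^*p),\upsilon\big)+b\cdot p\big\}-(\dv a)\cdot p-(\dv\sigma)\cdot z .
\]
Condition (\textbf{H}1) holds with $\sigma^{\rm d}=0$. Put $f_0(t,x,z)=\inf_\upsilon g_0(t,x,(z,0),\upsilon)$. It inherits the conditions on $g_0$, and
\[
|f-f_0|\le C\big(1+|p|^2+|p||z|+|z|^{2-\gamma}\big).
\]
So (\textbf{H}2) holds, and Theorem \ref{thm:cont} applies.
\end{proof}

On a bounded simply connected domain, with zero lateral data and a bounded terminal cost, \cite[Theorem 3.1]{DC} provides such a solution. The corollary shows that it is H\"older continuous in $x$ even though the terminal cost, $b$ and $g_1$ are only measurable in $x$.

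\section{Appendix}\label{app}\subsection{Proof of Proposition \ref{prop}}

Put $\bar a=2a-\bar\sigma\bar\sigma^*\ge\frac\kappa2I$. Here constants depend only on $d,d_0,\kappa,K$, and on $k$ where it appears.

\emph{Step 1. Proof of (a).}
Let $\psi\in C^2(\R)$ have a bounded second derivative and satisfy $\psi(0)=\psi'(0)=0$. It\^o's formula for variational solutions (see \cite{DMS,Kry}) reads
\[
d\int\psi(\rho)\,dx=-\frac12\int\psi''(\rho)\,\bar a\rho_x\cdot\rho_x\,dx\,dt-\int\bar\sigma^*(\psi(\rho))_x\,dx\cdot dW .
\]
The stochastic integral vanishes, because $\psi(\rho)\in W^{1,1}_0(B)$ and $\bar\sigma$ is bounded and divergence-free. So $\int\psi(\rho)\,dx$ is nonincreasing for convex $\psi$. By approximation the same is true for $\psi(\rho)=\rho^-$, $(\rho-|B_\eps|^{-1})^+$ and $|\rho|$. This proves (a).

With $\psi(\rho)=\rho^2$, Nash's inequality and $\|\rho\|_{L^1}\le1$ give
\[
\frac d{dt}\|\rho\|_{L^2}^2\le-\frac\kappa2\|\rho_x\|^2_{L^2}\le-c\|\rho\|_{L^2}^{2+4/d}.
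\]
Since $\|\rho(\eps^2)\|_{L^2}^2=|B_\eps|^{-1}$, we obtain almost surely
\begin{equation}\label{nash}
\|\rho(t)\|_{L^2}^2\le Ct^{-d/2}\qquad(t\in\mathcal I).
\end{equation}

\emph{Step 2. Proof of (b).}
Let $k>d/2$ be an even integer, and put $P(t)=\E\int|x-y|^{2k}\rho^2\,dx$. Apply It\^o's formula to the squared $L^2$-norm of $|x-y|^k\rho$. The inequalities of Young and H\"older and \eqref{nash} give
\[
P'(t)\le C\,\E\int|x-y|^{2k-2}\rho^2\,dx\le C\,P(t)^{1-1/k}\,t^{-d/(2k)} .
\]
As $P(\eps^2)\le C\eps^{2k-d}$, integration gives $P(t)\le Ct^{k-d/2}$. With \eqref{nash}, it follows that for every $k\ge1$
\begin{equation}\label{wl2}
\E\int\big(1+|x-y|^2/t\big)^k\rho^2\,dx\le C_k\,t^{-d/2}.
\end{equation}
Now (b) follows from the Cauchy--Schwarz inequality and \eqref{wl2} with a larger $k$.

\emph{Step 3. Proof of (c).}
Let $\eta\in C_0^\infty(B)$, and let $\psi\in C^2[0,\infty)$ satisfy $\psi''>0$. Apply Lemma \ref{chain} to $\psi(\rho)$, test with $\eta^2$ and take expectations. By Young's inequality, for $t'<t''$ in $\mathcal I$,
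\begin{equation}\label{cacc}
\begin{split}
\E\int_{t'}^{t''}\!\!\int\eta^2\psi''(\rho)|\rho_x|^2
\le{}&C\,\E\int\eta^2\big[\psi(\rho(t'))-\psi(\rho(t''))\big]\\
&+C\,\E\int_{t'}^{t''}\!\!\int|\eta_x|^2\,\frac{\psi'(\rho)^2}{\psi''(\rho)} .
\end{split}
\end{equation}
We claim that, for $\tau\in\mathcal I$,
\begin{equation}\label{fisher}
\E\int_{[\tau,2\tau]\cap\mathcal I}\int\chi\Big(1+\frac{|x-y|^2}{\tau}\Big)\frac{|\rho_x|^2}{\rho}\le C .
\end{equation}

The scaling $(t,x,W,\rho)\mapsto(t/\tau,x/\sqrt\tau,W/\sqrt\tau,\tau^{d/2}\rho)$ preserves \eqref{sp2} and the form of \eqref{adj}. So we may take $\tau=1$, and then $\ell\ge1$. Put $\varrho=(1+|x-y|^2)^{1/2}$ and $\eta=\chi_0\varrho$, so that $|\eta|+|\eta_x|\le C\varrho$. Use \eqref{cacc} with
\[
\psi(\rho)=(\rho+\delta)\big(\log(\rho+\delta)-1\big),
\]
and let $\delta\downarrow0$. The left side increases to that of \eqref{fisher}. On the right, $\rho$ is bounded and $B$ has finite measure, so we may pass to the limit. The limits of $|\psi|$ and $\psi'^2/\psi''$ are $|\rho\log\rho-\rho|$ and $\rho\log^2\rho$. Both are at most
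\[
C(\sqrt\rho+\rho^2)\le C\big(\varrho^{-d-3}+\varrho^{3d+9}\rho^2\big).
\]
Thus \eqref{fisher} follows from \eqref{wl2}.

We now sum over $\tau=2^j\eps^2\le2r^2$. We have $|\chi_x|\le8\sqrt\chi/\ell$. By (a), \eqref{fisher} and the Cauchy--Schwarz inequality, each time block contributes at most $C\sqrt\tau/\ell$ to the first integral in (c). This gives the first estimate. For the second, \eqref{mod} gives
\[
\vp(|x-y|)^2\le\vp(\sqrt\tau)^2\big(1+|x-y|^2/\tau\big),
\]
and $\sum_\tau\vp(\sqrt\tau)^2\le CD(2r)^2$.

\emph{Step 4. Proof of (d).}
By scaling we take $r=1$. Testing \eqref{adj} with $\chi$ and using (c) gives $\E\int\chi\rho_j(t)\,dx\ge1-C/\ell$. By (b), we can fix a large $R_0$, and then $n_0\ge4R_0$, such that the ball $O=B_{R_0}$ satisfies
\[
\E\int_O\rho_j(t)\,dx\ge\frac{15}{16}\qquad(t\in[1,2],\ j=1,2).
\]
The total mass is at most one, so $\int_O\rho_j(t)\,dx\ge\frac12$ with probability at least $\frac78$. On that event, \eqref{nash} shows that
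\begin{equation}\label{level}
\big|\{x\in O:\rho_j(t,x)\ge c_1\}\big|\ge c_1
\end{equation}
for a constant $c_1>0$.

Let $0<\delta<\min(c_1,1)/2$. Apply \eqref{cacc} on $[1,2]$ with $\psi(\rho)=-\log(\rho+\delta)$ and a fixed cut-off $\eta\in C_0^\infty(B_{2R_0})$ equal to one on $O$. Here $\psi'^2/\psi''=1$ and $-\rho\le\psi(\rho)\le\log(1/\delta)$. Hence there is $t_1\in[1,2]$ with
\[
\E\sum_{j=1}^2\int_O\big|\big(\log(\rho_j(t_1)+\delta)\big)_x\big|^2dx\le C\log(1/\delta).
\]
With probability at least $1-\frac18-\frac18-\frac14=\frac12$, this sum is at most $4C\log(1/\delta)$ and \eqref{level} holds at time $t_1$ for both $j$.

On that event, the function $(\log c_1-\log(\rho_j(t_1)+\delta))^+$ vanishes on a subset of $O$ of measure at least $c_1$. Poincar\'e's inequality therefore gives
\[
\big|\{x\in O:\rho_j(t_1,x)\le\delta\}\big|\,\log^2\frac{c_1}{2\delta}\le C\log\frac1\delta ,
\]
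with $C$ independent of $\delta$. Fix $\delta$ so small that each of these two sets has measure at most $|O|/4$. Then $\min(\rho_1,\rho_2)(t_1)>\delta$ on at least half of $O$, where $\chi=1$. This proves (d) with $\eta_0=\delta^2|O|^2/8$. \qed

\end{document}
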